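\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ehat}{\widehat{E(n)}}
\newcommand{\os}[2]{\underline{#1}_{\,#2}}
\newcommand{\oc}[2]{\underline{#1}'_{\,#2}}
\newcommand{\BPn}[1]{BP\langle #1\rangle}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\wprod}{\mathop{{\prod}'}}
\newenvironment{pf}{\noindent{\bf Proof}\ }{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Subalgebras of group cohomology\\ and chromatic height}
\author{Claude}
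\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The even spaces of a spectrum $E$ define a subalgebra $Ch_E(X)$ of
$H^*(X;\F)$. Hunton and Schuster proved that the subalgebras given by the
Johnson-Wilson theories are nested when $X$ is a finite complex, and asked
whether $Ch_E$ depends only on the Bousfield class of $E$. We prove that
$Ch_{E(n)}(X)\subset Ch_{E(n+1)}(X)$ for every space, in particular for the
classifying space of a finite group. The $n$th term agrees with the image of
$BP$-cohomology in degrees below $2(1+p+\cdots+p^n)$, and this bound is
optimal even for finite groups. When $E$ is Landweber exact and $X$ is a finite
complex or the classifying space of a compact Lie group, $Ch_E(X)$ depends
only on the height of $E$; for general complex oriented spectra Bousfield
invariance fails. Finally, a complex oriented ring spectrum gives a subalgebra
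$F$-isomorphic to $H^*(BG;\F)$ for all finite $G$ if and only if its mod $p$
homology is non-zero.
\end{abstract}

\section{Introduction}

Our purpose is to determine how the subalgebra $Ch_E(X)$ of the mod $p$
cohomology of a space $X$ varies with the spectrum $E$. This subalgebra is
generated by the classes pulled back from the even spaces in the
$\Omega$-spectrum for $E$. The case of most interest is $X=BG$ for a finite
group $G$, where we write $Ch_E(G)$; complex $K$-theory then gives the Chern
subring studied by Thomas \cite{Thomas}.

The construction is due to Green, Hunton and Schuster \cite{GHS}. Building on
work of Green and Leary \cite{GL}, they found the variety of $Ch_{\Ehat}(G)$,
where $\Ehat$ is the $I_n$-adically completed Johnson-Wilson theory. Hunton
and Schuster \cite{HS} went on to consider other spaces and spectra. They
showed that $Ch_E(G)$ is $F$-isomorphic to $H^*(G)$ when $E$ is complex
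oriented and has a Thom map $E\to H\F$, which recovers a theorem of Yagita
\cite{Yagita}, and that $Ch_{E(n)}(X)\subset Ch_{E(n+1)}(X)$ when $X$ is a
finite complex. Powell \cite{Powell} later extended the description in
\cite{GHS} to Borel constructions on finite $G$-complexes, again up to
$F$-isomorphism.

Two questions about the subalgebras themselves, as opposed to their varieties,
were left open in \cite[\S6]{HS}, and we know of no later answer to either.
The first is whether the $Ch_{E(n)}(G)$ are nested. The second is whether
$Ch_E(X)$ depends only on the Bousfield class of $E$, for instance when $E$ is
complex oriented and $X$ is a finite complex or $BG$. We answer both. The main
tool is Wilson's splitting of the spaces representing $BP$, which
Section~\ref{wilson} adapts to spectra with no finiteness properties.

Section~\ref{height} treats the second question. Let $E$ be a spectrum with
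even coefficients whose even spaces have no odd dimensional mod $p$
cohomology; every Landweber exact theory is of this kind. Let $X$ be a finite
complex or the classifying space of a compact Lie group. Theorem~\ref{main}
shows that $Ch_E(X)$ depends only on the height of $E$, the supremum of those
$m$ with $K(m)_*(E)\neq0$. For these spectra, then, it is an invariant of the
Bousfield class.

In Section~\ref{filt} we answer the first question, with no hypothesis on the
space. For every $X$ there is a filtration
$$Ch_{E(1)}(X)\subset Ch_{E(2)}(X)\subset\cdots\subset
\bigcup_n Ch_{E(n)}(X)=Ch_{BP}(X)\,,$$
and $Ch_{E(n)}(X)=Ch_{BP}(X)$ in degrees less than $2(1+p+\cdots+p^n)$
(Theorems~\ref{nest} and~\ref{range}). For a finite group the filtration is
finite, and for all $p$ and $n$ there is a finite group at which equality fails
in the very next degree. The same family of groups is used in
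Section~\ref{thom} to replace the Thom map hypothesis of \cite[Thm.~3.8]{HS} by
a necessary and sufficient condition: for a complex oriented ring spectrum
$E$, the inclusion $Ch_E(G)\subset H^*(G)$ is an $F$-isomorphism for all finite
$G$ exactly when $H_*(E;\F)\neq0$.

The last section shows that the hypotheses of Theorem~\ref{main} are needed.
Bousfield invariance fails for general complex oriented spectra, on finite
complexes and on finite groups. It also fails for Landweber exact spectra on a
certain complex of finite type. That example shows that Proposition~5.2 and
Corollary~5.6 of \cite{HS} need a further hypothesis. We make no use of them,
and Corollary~\ref{variety} recovers their application to groups.

\bigskip\noindent
{\bf Notation conventions} The prime $p$ is fixed, and $H_*$ and $H^*$ have
coefficients in $\F$ unless others are shown. We write $\os{E}{r}$ for the
$r$th space in the $\Omega$-spectrum for $E$ and $\oc{E}{r}$ for its base point
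component. The spaces $X$ are connected CW complexes, so that $Ch_E(X)$ is the
subalgebra generated by the images in cohomology of the pointed maps
$X\to\oc{E}{2r}$, $r\in\Z$. By \cite[Cor.~3.5]{HS}, $Ch_{BP}(X)$ and
$Ch_{MU}(X)$ are the images of $BP^{\rm even}(X)$ and $MU^{\rm even}(X)$ in
$H^*(X)$. A superscript $\wedge$ denotes $p$-completion, and $\wprod$ denotes
the weak product, the union of the finite subproducts. Put $v_0=p$,
$I_m=(v_0,\ldots,v_{m-1})$ and
$$q_m=p^m-1\,,\qquad \nu(m)=1+p+\cdots+p^m\,,$$
with $\nu(-1)=0$ and $\nu(\infty)=\infty$. Thus $|v_m|=2q_m$ and
$\nu(m-1)+q_m=\nu(m)-1$.

\section{Wilson spaces and spherical classes}\label{wilson}

Write $B(m,s)$ for $\oc{\BPn{m}}{2s}$, where
$\pi_*\BPn{m}=\Z_{(p)}[v_1,\ldots,v_m]$. We need the following results of
Wilson; see \cite{W1}, \cite[\S5]{W2} and also \cite{RW}.

\begin{thm}\label{W}
\begin{enumerate}
\item[\rm(a)] The integral homology of $\oc{MU}{2s}$ is free, of finite type and
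concentrated in even degrees. The same holds over $\Z_{(p)}$ for
$\oc{BP}{2s}$.
\item[\rm(b)] If $s\leq\nu(m)$ then $B(m,s)$ is a retract of $\oc{BP}{2s}$.
\item[\rm(c)] If $m\geq1$ and $s\leq\nu(m-1)$ then
$B(m,s)\simeq B(m-1,s)\times B(m,s+q_m)$, and the inclusion of the second
factor is multiplication by $v_m$.
\end{enumerate}
\end{thm}

For $k\geq1$, Wilson's space $Y_{2k}$ is $B(m,k)$, where
$\nu(m-1)<k\leq\nu(m)$. For any pointed space $Z$, let $S_k(Z)$ be the image of
the Hurewicz map $\pi_{2k}(Z)\to H_{2k}(Z)$. The next lemma is implicit in
\cite{W2} and can be read off from the main relation of \cite{RW}; we give a
direct argument.

\begin{lem}\label{vm}
If $k\geq\nu(m)$ then $v_m\in\pi_{2k}(\oc{BP}{2k-2q_m})$ has zero image in
mod $p$ homology.
\end{lem}

\begin{pf}
Call a class in $\widetilde{BP}^{2s}(X)$ {\em invisible\/} if its representing
map is zero on reduced homology. Invisible classes form a subgroup. By the
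K\"unneth theorem they remain invisible after multiplication by a coefficient
or external multiplication by a reduced class. So if $\sigma_k$ generates
$\widetilde{BP}^{2k}(S^{2k})$, the elements $a\in BP_*$ with $a\sigma_k$
invisible form a homogeneous ideal $J_k$, and $J_k\subset J_{k+1}$. We show by
induction that $I_{m+1}\subset J_{\nu(m)}$. Clearly $p\in J_1$.

Let $m\geq1$ and $k=\nu(m-1)$, and suppose $I_m\subset J_k$. On
$\mathbb{C}P^{p^m}$ the $p$-series has the form
$$[p](x)=v_mx^{p^m}+\sum_{j=1}^{p^m}a_jx^j\qquad\mbox{with }a_j\in I_m\,.$$
The class $[p](x)$ is invisible, since it factors through the map to
$\mathbb{C}P^\infty$ classifying the $p$th power of the Hopf bundle. The
classes $a_j\sigma_k$ are invisible by hypothesis. Hence
$v_m\sigma_k\times x^{p^m}$ is invisible on $S^{2k}\wedge\mathbb{C}P^{p^m}$.
This class is the pullback of $v_m\sigma_{k+p^m}$ along the collapse onto the
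top cell, a map which is onto in homology. So $v_m\in J_{k+p^m}=J_{\nu(m)}$.
\end{pf}

\begin{cor}\label{sph}
\begin{enumerate}
\item[\rm(a)] If $S_l(B(m,s))\neq0$ then $l=s$ or $l<\nu(m)$.
\item[\rm(b)] $S_l(Y_{2k})$ is $\F$ for $l=k$ and is zero otherwise.
\end{enumerate}
\end{cor}

\begin{pf}
For $l>s$ the group $\pi_{2l}(B(m,s))$ is spanned by monomials $wv_i$ with
$1\leq i\leq m$ and $l\geq s+q_i$. Such a monomial is the image of $v_i$ under
the map $\oc{BP}{2l-2q_i}\to B(m,s)$ given by $w$, so it vanishes in homology
if $l\geq\nu(i)$. This proves (a). If $s>\nu(m-1)$ then $l\geq\nu(i)$ holds
automatically: for $i<m$ because $l>s$, and for $i=m$ because
$l\geq s+q_m\geq\nu(m)$. This proves (b).
\end{pf}

The following recognition principle is in the spirit of Wilson's
classification \cite{W2} and of Priddy's construction of $BP$ \cite{Priddy}.

\begin{lem}\label{white}
Let $\phi\colon P\to Z$ be a map of simply connected $p$-complete spaces with
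homotopy groups in even degrees only, and suppose $H_{\rm odd}(Z)=0$. If $\phi$
induces isomorphisms $S_k(P)\to S_k(Z)$ for all $k$, it is an equivalence.
\end{lem}

\begin{pf}
Regard $\phi$ as an inclusion and suppose it is an isomorphism on $\pi_i$ for
$i<2k$. Let $C$ and $D$ be the cokernel and kernel of $\phi_*$ on $\pi_{2k}$.
They are Ext-$p$-complete \cite[Ch.~VI]{BK}, so each is zero if it is zero
mod $p$.

The pair $(Z,P)$ is $(2k-1)$-connected with $\pi_{2k}(Z,P)=C$, and so
$H_{2k}(Z,P)=C/p$. The surjection $\pi_{2k}(Z)\to C/p$ factors through
$S_k(Z)=\phi_*S_k(P)$, which maps to zero in $H_{2k}(Z,P)$. Thus $C=0$. The
pair is now $2k$-connected with $\pi_{2k+1}(Z,P)=D$, and so
$H_{2k+1}(Z,P)=D/p$. As $H_{2k+1}(Z)=0$, this group embeds in $H_{2k}(P)$. Its
image lies in $S_k(P)\cap\ker\phi_*=0$. Thus $D=0$.
\end{pf}

\begin{defn}
A spectrum $E$ is {\em even} if $E_*$ lies in even degrees. It is {\em unstably
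even} if in addition $H_{\rm odd}(\os{E}{2r})=0$ for all $r$. The {\em height}
$\hgt(E)$ is the supremum of the $m\geq1$ with $K(m)_*(E)\neq0$, and is $0$ if
there are none.
\end{defn}

Height depends only on the Bousfield class. It is $1$ for $K$-theory, $n$ for
$E(n)$, $\Ehat$ and Morava $E$-theory $E_n$, and infinite for $BP$ and $MU$.
Every homology class is supported on a finite subcomplex, so an even spectrum
is unstably even if and only if $Ch_E(X)\subset H^{\rm even}(X)$ for all finite
complexes $X$.

In the complex oriented case the condition is a familiar one. The `if' half of
the next result is due to Bendersky and Hunton \cite{BH}, and the argument for
the converse is like that of Chatham, Hahn and Yuan \cite[\S3]{CHY}.

\begin{prop}\label{exact}
An even $MU$-module spectrum $E$ is unstably even if and only if it is
Landweber exact at $p$, that is, each $v_m$ acts injectively on $E_*/I_mE_*$.
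\end{prop}

\begin{pf}
Suppose $E$ is exact at $p$. Localising does not change $H_*(\oc{E}{2r})$, so
we may take $E$ to be $p$-local. Then $E^*(A)=E^*\otimes_{MU^*}MU^*(A)$ for
finite complexes $A$ \cite{Lan}. The inclusion of a finite connected subcomplex
of $\oc{E}{2r}$ therefore factors through a finite product of spaces
$\oc{MU}{2s}$, and such a product has no odd homology.

Conversely, suppose $E$ is unstably even and let $R_m=MU/I_m$. For $m\geq1$ the
Atiyah-Hirzebruch spectral sequence shows that $(R_m)_*(\oc{E}{2r})$ is even,
and hence so is the colimit $(R_m)_*(E)$. The cofibre sequences
$\Sigma^{2q_m}R_m\to R_m\to R_{m+1}$ now show inductively that $v_m$ is
injective on $(R_m)_*(E)=MU_*(E)/I_m$. We have
$MU_*(E)=MU_*(MU)\otimes_{MU_*}E_*$, where $MU_*(MU)$ is free over $MU_*$ and
the two actions of $v_m$ agree modulo the invariant ideal $I_m$. So, compatibly
with $v_m$, the group $MU_*(E)/I_m$ is a sum of copies of $E_*/I_mE_*$.
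\end{pf}

\begin{thm}\label{split}
Let $E$ be unstably even and let $Z=\oc{E}{2r}$. Then $E_*$ has no $p$-torsion,
and $Z^\wedge\simeq P^\wedge$, where $P$ is the weak product of $\dim S_k(Z)$
copies of $Y_{2k}$ for each $k\geq1$.
\end{thm}

\begin{pf}
The space $Z$ is simply connected, and $H_3(Z)=0$ maps onto the $p$-torsion in
$H_2(Z;\Z)=E_{2-2r}$. As $r$ is arbitrary, $E_*$ has no $p$-torsion. It follows
that $Z^\wedge=\oc{E^\wedge}{2r}$, and that its homotopy groups are the
$p$-adic completions of those of $Z$. In particular they are even, and
$S_k(Z^\wedge)=S_k(Z)$. The same two statements hold for $P^\wedge$.

Choose maps $S^{2k_j}\to Z^\wedge$ whose Hurewicz images form a basis of
$\bigoplus_kS_k(Z)$. The pair $(Y_{2k_j},S^{2k_j}_{(p)})$ has free even
homology over $\Z_{(p)}$, and $Z^\wedge$ has even homotopy, so there is no
obstruction to extending the $j$th map over $Y_{2k_j}$. Order the indices and
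multiply these extensions, using a topological monoid model for $Z^\wedge$.
This gives a map $P\to Z^\wedge$ which is an isomorphism on each $S_k$, by
Corollary~\ref{sph}(b). Apply Lemma~\ref{white} to its completion.
\end{pf}

The factors which occur are determined by the height.

\begin{thm}\label{which}
Let $E$ be unstably even of height $n$. Then $S_k(\oc{E}{2r})\neq0$ for some
$r$ if and only if $1\leq k<\nu(n)$.
\end{thm}

\begin{pf}
Let $\Lambda$ be the set of $k\geq1$ with $S_k(\oc{E}{2r})\neq0$ for some $r$.
We first show that $\Lambda=\{k:1\leq k<\nu(h)\}$ for some $0\leq h\leq\infty$.
The homology suspension shows that $\Lambda$ is an initial segment, so we may
suppose it has a largest element $N$. Define $h$ by $\nu(h-1)<N\leq\nu(h)$.

By Theorem~\ref{split}, each $\oc{E}{2r+2}$ is $p$-adically a weak product of
spaces $B(m,k)$ with $m\leq h$ and $k\leq N$. As the homotopy groups have no
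$p$-torsion, we may loop this equivalence twice, and so $\oc{E}{2r}$ is
$p$-adically the weak product of the corresponding $B(m,k-1)$. Since
$N\in\Lambda$, Corollary~\ref{sph}(a) gives $N<\nu(h)$; in particular $h\geq1$.
On the other hand $B(h,N)$ is a $p$-adic factor of some $\oc{E}{2r}$. Looping
repeatedly, $B(h,\nu(h-1))$ is a $p$-adic factor of another. By
Theorem~\ref{W}(c) this space has $B(h,\nu(h)-1)$ as a retract, so
$N\geq\nu(h)-1$. Thus $N=\nu(h)-1$.

It remains to see that $h=n$. Let $m$ be an integer with $1\leq m\leq h$. Then
$B(m,\nu(m)-1)^\wedge$ is a retract of some $(\oc{E}{2r})^\wedge$. The functor
$L_{K(m)}$ factors through $\Omega^\infty$ \cite{Kuhn}, and is unaffected by
completion and by passage to connective covers. So the non-trivial spectrum
$L_{K(m)}\BPn{m}$ is a retract of a suspension of $L_{K(m)}E$, and
$K(m)_*(E)\neq0$.

Now let $m>h$. Choose a finite complex $A$ of type $m$ with a $v_m$-self map
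$v\colon\Sigma^dA\to A$ \cite{HSm}, and let $T$ be the telescope of the dual of
$v$. The periodic homotopy groups $\colim_i[\Sigma^{*+id}A,Z]$ of a simply
connected space $Z$ are unchanged by $p$-completion and take weak products to
direct sums. For $Z=\oc{D}{2s}$ they are $\pi_*(\Sigma^{2s}D\wedge T)$. If
$l<m$ then $\BPn{l}\wedge T$ is trivial, because $\BPn{l}$ is Bousfield
equivalent to $K(0)\vee\cdots\vee K(l)\vee H\F$ \cite[Thm.~2.1]{Rav84}.
Theorem~\ref{split} therefore shows that $E\wedge T$ is trivial. Since
$K(m)_*(T)\neq0$, we conclude that $K(m)_*(E)=0$.
\end{pf}

\begin{rem}{\em
Splittings into the spaces $Y_{2k}$, before completion, were obtained by Wilson
\cite{W2} for torsion free H-spaces of finite type, and by Hopkins and Hunton
\cite{HH} for Landweber exact theories with countable free coefficients. The
latter splitting is combined with the Bousfield-Kuhn functor in \cite{CHY}.
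Working $p$-adically lets us include theories such as $\Ehat$, and spectra with
no given multiplicative structure.
}\end{rem}

\section{Subalgebras defined by unstably even spectra}\label{height}

We compare $Ch_E(X)$ with a subalgebra whose definition does not mention $E$.

\begin{defn}
For $0\leq n\leq\infty$, let $C_n(X)$ be the subalgebra of $H^*(X)$ generated
by the images in cohomology of all maps $X\to Y_{2k}^\wedge$ with
$1\leq k<\nu(n)$.
\end{defn}

By definition the $C_n(X)$ increase with $n$, and $C_0(X)=\F$.

\begin{prop}\label{complete}
Let $E$ be unstably even of height $n$.
\begin{enumerate}
\item[\rm(a)] If $H_*(X)$ is of finite type then $Ch_E(X)\subset C_n(X)$.
\item[\rm(b)] If $E$ is $p$-complete then $C_n(X)\subset Ch_E(X)$ for every $X$.
\end{enumerate}
\end{prop}

\begin{pf}
Take $f\colon X\to\oc{E}{2r}$ and $x\in H^t(\oc{E}{2r})$. Using
Theorem~\ref{split}, regard $f$ as a map to $P^\wedge$ and $x$ as an element of
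$H^t(P^\wedge)=H^t(P)$. The finite dimensional space $f_*H_t(X)$ lies in the
homology of a finite subproduct $P_0$. If $i\colon P_0^\wedge\to P^\wedge$ and
$\pi\colon P^\wedge\to P_0^\wedge$ are the inclusion and projection, then $f$
and $i\pi f$ agree on $H_t(X)$, and so $f^*(x)=(\pi f)^*(i^*x)$. By the
K\"unneth theorem and Theorem~\ref{which}, this lies in $C_n(X)$. For (b), each
$Y_{2k}^\wedge$ with $k<\nu(n)$ is a retract of some $\oc{E}{2r}$.
\end{pf}

To remove the completeness assumption we must approximate $p$-adic classes by
integral ones. This calls for a condition on $X$; compare Landweber's study of
phantom classes in \cite{Lan72}.

\begin{defn}
A CW complex $X$ is {\em tame} if it has finitely many cells in each dimension
and the image of $MU^*(X)$ spans $H^{\rm even}(X;\Q)$.
\end{defn}

\begin{example}{\em
Finite complexes are tame, as the Atiyah-Hirzebruch spectral sequence collapses
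rationally. So is $BG$ for any compact Lie group $G$. Indeed, if $T$ is a
maximal torus then $MU^*(BT)\to H^*(BT;\Z)$ is onto, and the transfer \cite{BG}
maps $H^*(BT;\Q)$ onto $H^*(BG;\Q)$ because $\chi(G/T)\neq0$. For finite $G$ the
condition is vacuous.
}\end{example}

\begin{lem}\label{conv}
For any spectrum $E$ and maps $f,u\colon X\to\oc{E}{2r}$, the maps $f$ and
$f+p^ju$ agree on $H_i(X)$ for $i<p^j$.
\end{lem}

\begin{pf}
Addition of maps induces the convolution product on the $\F$-algebra
$\mbox{Hom}(H_*(X),H_*(\oc{E}{2r}))$. Write $u_*=1+\bar u$, where $\bar u$
vanishes on $H_0(X)$. Then $(p^ju)_*=1+\bar u^{p^j}$, and $\bar u^{p^j}$
vanishes in degrees less than $p^j$.
\end{pf}

\begin{lem}\label{approx}
Let $E$ be unstably even and $t\geq1$. Suppose either that $X$ has finitely
many cells in each dimension and none of odd dimension, or that $X$ is tame and
$E=MU$. Then for each $g\colon X\to(\oc{E}{2r})^\wedge$ there is a map
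$f\colon X\to\oc{E}{2r}$ which agrees with $g$ on $H_i(X)$ for $i\leq t$.
\end{lem}

\begin{pf}
Choose $j$ with $p^j>t$. By Lemma~\ref{conv} it is enough to find $f$ such that
$g-f$ is divisible by $p^j$ in the reduced $E^\wedge$-cohomology of the skeleton
$X^{(t)}$.

In the first case the Atiyah-Hirzebruch spectral sequences collapse. So
$\widetilde E^{2r}(X)\to\widetilde E^{2r}(X^{(t)})$ is onto. The map from
$\widetilde E^{2r}(X^{(t)})$ to the corresponding group for $E^\wedge$ is onto
mod $p^j$, since this is true on each of the finitely many filtration quotients.

In the second case let $A_m=\widetilde{MU}^{2r}(X^{(m)})$, a finitely generated
group. The image of $A_{m+1}\otimes\Q$ in $A_m\otimes\Q$ is
$$\bigoplus_{2i\leq m}\widetilde H^{2i}(X;MU_{2i-2r}\otimes\Q)\,.$$
By tameness and downward induction on $i$, it is spanned by restrictions of
classes $a\beta$ with $a\in MU_{2i-2r}$ and $\beta\in\widetilde{MU}^{2i}(X)$.
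So the image of $\widetilde{MU}^{2r}(X)$ in $A_m$ has finite index in the image
of $A_{m+1}$, and the tower $\{A_m\}$ is Mittag-Leffler. As
$\widetilde{MU}^{2r}(X)$ maps onto $\lim A_m$, there is an $M\geq t$ such that
$A_M$ and $\widetilde{MU}^{2r}(X)$ have the same image in $A_t$. The restriction
of $g$ to $X^{(M)}$ lies in $A_M\otimes\Z_p$, so it is congruent mod $p^j$ to an
element of $A_M$. Take for $f$ a class which agrees with this element on
$X^{(t)}$.
\end{pf}

\begin{thm}\label{main}
Let $E$ be unstably even of height $n$, for example Landweber exact of height
$n$. Then
$$Ch_E(X)=C_n(X)$$
for every tame $X$. If $E$ is $p$-complete, this holds whenever $H_*(X)$ is of
finite type.
\end{thm}

\begin{pf}
In view of Proposition~\ref{complete} we need only show that
$C_n(X)\subset Ch_E(X)$ for tame $X$. Let $1\leq k<\nu(n)$ and consider
$g\colon X\to Y_{2k}^\wedge$ and $y\in H^t(Y_{2k}^\wedge)$ with $t\geq1$. Put
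$M=\os{MU}{2k}$. By Theorems~\ref{split} and~\ref{which}, $Y_{2k}^\wedge$ is a
retract both of $M^\wedge$ and of $Z^\wedge$ for some $Z=\oc{E}{2r}$. So we have
maps
$$Y_{2k}^\wedge\stackrel{s}{\longrightarrow}M^\wedge
\stackrel{\rho}{\longrightarrow}Y_{2k}^\wedge
\stackrel{\iota}{\longrightarrow}Z^\wedge$$
with $\rho s\simeq1$, and $y=\iota^*(z)$ for some $z\in H^t(Z)$.

The second case of Lemma~\ref{approx} gives $\beta\colon X\to M$ agreeing with
$sg$ on $H_t$. By Theorem~\ref{W}(a), the simply connected space $M$ has a
model of finite type with even cells. So the first case gives
$\gamma\colon M\to Z$ agreeing with $\iota\rho$ on $H_t$. Then $\gamma\beta$
agrees with $\iota g$ on $H_t$, and $g^*(y)=(\gamma\beta)^*(z)\in Ch_E(X)$.
\end{pf}

\begin{cor}\label{bous}
Let $E$ and $F$ be unstably even and let $X$ be tame. If $\hgt(E)\leq\hgt(F)$
then $Ch_E(X)\subset Ch_F(X)$. In particular $Ch_E(X)=Ch_F(X)$ if $E$ and $F$
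are Bousfield equivalent.\hfill$\square$
\end{cor}

\begin{rem}{\em
Together with Proposition~\ref{exact}, this identifies exactly which theories
give the chromatic subalgebras. For an even complex oriented $E$, the functor
$Ch_E$ agrees on finite complexes with one of $\F$, $Ch_{E(n)}$ and $Ch_{BP}$ if
and only if $E$ is Landweber exact at $p$.
}\end{rem}

Let $\mathcal{A}^{(n)}(G)$ be the category of elementary abelian $p$-subgroups
of $G$ and those injective homomorphisms whose restriction to each subgroup of
rank at most $n$ is a conjugation. The main theorem of \cite{GHS} describes the
variety of $Ch_{\Ehat}(G)$ as a colimit over this category. It now applies to
all Landweber exact theories of height $n$, complete or not.

\begin{cor}\label{variety}
If $G$ is finite and $E$ is unstably even of height $n$, with $1\leq n<\infty$,
then $Ch_E(G)=Ch_{\Ehat}(G)$, and so
$\var(Ch_E(G))\cong\colim_{V\in\mathcal{A}^{(n)}(G)}\var(H^*(V))$.
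\hfill$\square$
\end{cor}

\section{The chromatic filtration of a space}\label{filt}

Corollary~\ref{bous} already shows that the $Ch_{E(n)}(G)$ are nested. For the
Johnson-Wilson theories no condition on the space is needed. The proof of
\cite[Thm.~6.1]{HS} applies Wilson's splitting at one stage of the telescope
defining $E(n)$; here we apply it at all stages together.

\begin{thm}\label{nest}
For all $n\geq1$ and $r\in\Z$, the space $\os{E(n)}{2r}$ is a retract, up to
homotopy, of $\os{E(n+1)}{2r}$. Hence $Ch_{E(n)}(X)\subset Ch_{E(n+1)}(X)$ for
every space $X$.
\end{thm}

\begin{pf}
Choose $s\leq\nu(n-1)$ with $s\equiv r$ mod $q_n$. The space $\oc{E(n)}{2r}$ is
the telescope of the maps $v_n\colon B(n,s-jq_n)\to B(n,s-(j+1)q_n)$, $j\geq0$.
Each is the inclusion of a factor, by Theorem~\ref{W}(c), and so
\begin{equation}\label{tel}
\oc{E(n)}{2r}\simeq B(n,s)\times\wprod_{j\geq1}B(n-1,s-jq_n)\,.
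\end{equation}
Every factor here is a retract of some $B(n,t)$ with $t\leq\nu(n-1)$ and
$t\equiv r$ mod $p-1$. In turn $B(n,t)$ is a retract of $B(n,t')$ whenever
$t'\leq t$ and $t'\equiv t$ mod $q_n$.

The decomposition (\ref{tel}) for $E(n+1)$ has factors $B(n,s'-iq_{n+1})$,
$i\geq1$, where $s'\equiv r$ mod $q_{n+1}$. The greatest common divisor of $q_n$
and $q_{n+1}$ is $p-1$. So for each $t$ as above there are infinitely many $i$
for which $t'=s'-iq_{n+1}$ satisfies $t'\leq t$ and $t'\equiv t$ mod $q_n$. We
can therefore assign to the countably many factors in (\ref{tel}) distinct
factors of $\oc{E(n+1)}{2r}$ of which they are retracts. The weak product of
these retractions proves the result for base point components.

Finally, $\os{E}{2r}\simeq E^{2r}\times\oc{E}{2r}$. The set $E(n)^{2r}$ is
countable, and is a point unless $p-1$ divides $r$, in which case
$E(n+1)^{2r}$ is infinite.
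\end{pf}

\begin{thm}\label{range}
For every space $X$ and $n\geq1$ we have $Ch_{E(n)}(X)\subset Ch_{BP}(X)$, with
equality in degrees less than $2\nu(n)$. Thus
$Ch_{BP}(X)=\bigcup_nCh_{E(n)}(X)$. If $G$ is a compact Lie group then
$Ch_{E(n)}(BG)=Ch_{BP}(BG)$ for all sufficiently large $n$.
\end{thm}

\begin{pf}
By (\ref{tel}), the $\Z_{(p)}$-homology of $\oc{E(n)}{2r}$ is free and even. So
there is no obstruction to lifting its mod $p$ cohomology classes to
$BP^{\rm even}$, and this gives the inclusion.

If $1\leq k<\nu(n)$ then $k-q_n\leq\nu(n-1)$. So $B(n,k)$ is a retract of
$B(n,k-q_n)$, and hence of $\oc{E(n)}{2k}$. An element of $Ch_{BP}(X)$ of degree
$2k$ is pulled back from $\os{BP}{2k}$ along the Thom map, which factors through
$B(n,k)$. It therefore lies in $Ch_{E(n)}(X)$.

The ring $H^*(BG)$ is a finitely generated module over the Chern classes of a
faithful representation \cite{Quillen}, and these lie in $Ch_{BP}(BG)$. So
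$Ch_{BP}(BG)$ is a finitely generated algebra, and the last statement follows.
\end{pf}

Theorem~\ref{which} shows that equality fails for $X=S^{2\nu(n)}$. We now
construct groups for which it fails in the same degree. Let $q=p^2$ and let
$\omega$ generate $\Fq^\times$. For $N\geq1$ put
$$A=\Fq^N\,,\qquad W=\{(a_i)\in(\Fq^\times)^N:a_1\cdots a_N=1\}\,,\qquad
G_N=A\rtimes W\,,$$
with $W$ acting coordinatewise. Let $\tau_i$ be the automorphism of $A$ which
multiplies the $i$th coordinate by $\omega$. Given an elementary abelian
$p$-group $V$ and non-zero homomorphisms
$\chi_1,\ldots,\chi_N\colon V\to\F\subset\Fq$, define $f,g\colon V\to A\subset
G_N$ by
$$f=(\chi_1,\ldots,\chi_N)\,,\qquad g=\tau_1f\,.$$

\begin{lem}\label{class}
There is a class $y\in Ch_{BP}(G_N)$ of degree $2N$ such that $f^*(y)$ is not
nilpotent and $g^*(y)=0$. Consequently, if $E$ is a spectrum for which $f^*=g^*$
on $E^{\rm even}(BG_N)$, then no positive power of $y$ lies in $Ch_E(G_N)$.
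\end{lem}

\begin{pf}
First Chern classes identify the symmetric algebra $S(A^*)$, where
$A^*=\mbox{Hom}(A,\F)$, with a subalgebra of $Ch_{BP}(A)$. The coordinate
functions $z_i\colon A\to\Fq$ lie in $A^*\otimes\Fq$, and their product is
$W$-invariant. Write $z_1\cdots z_N=y_0+\omega y_1$ with $y_0,y_1\in S(A^*)^W$.
The order of $W$ is prime to $p$, so we may let $y$ be $|W|^{-1}$ times the
transfer of $y_0$. It restricts to $y_0$, and it lies in $Ch_{BP}(G_N)$ because
transfer commutes with the Thom map. Now $f^*$ and $g^*$ send $z_1\cdots z_N$ to
$\chi_1\cdots\chi_N$ and $\omega\chi_1\cdots\chi_N$ respectively. Thus
$f^*(y)=\chi_1\cdots\chi_N$ and $g^*(y)=0$. Under the hypothesis on $E$, the
maps $f^*$ and $g^*$ agree on the generators of $Ch_E(G_N)$, and hence on all of
it.
\end{pf}

Groups separating successive heights were known \cite{GL,GHS}. The point of the
next result is the degree in which this happens.

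\begin{prop}\label{sharp}
Let $0\leq n<\infty$ and $N=\nu(n)$. There is a class $y\in Ch_{BP}(G_N)$ of
degree $2\nu(n)$, no positive power of which lies in $Ch_E(G_N)$ for any
unstably even $E$ of height at most $n$. In particular the range in
Theorem~\ref{range} is optimal for finite groups.
\end{prop}

\begin{pf}
Let $V$ have rank $n+1$. It has exactly $\nu(n)$ subgroups of index $p$; choose
the $\chi_i$ to have these as kernels, and take $y$ from Lemma~\ref{class}. If
$n=0$ then $Ch_E(G_N)=\F$ and we are done. Otherwise, by Corollary~\ref{bous},
we may take $E=\Ehat$. On $\ker\chi_i$ we have $g=\tau_1\tau_i^{-1}f$, and
$\tau_1\tau_i^{-1}\in W$. So $f$ and $g$ are conjugate on every subgroup of rank
at most $n$. These subgroups detect $\Ehat^*(BV)$, by the character theory of
\cite{HKR}; see the proof of \cite[Prop.~3.6]{GHS}. Hence $f^*=g^*$ on
$\Ehat^*(BG_N)$.
\end{pf}

It follows that height is a complete invariant.

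\begin{thm}\label{tfae}
For unstably even spectra $E$ and $F$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\hgt(E)\leq\hgt(F)$;
\item[\rm(b)] $Ch_E(X)\subset Ch_F(X)$ for all finite complexes $X$;
\item[\rm(c)] $Ch_E(G)\subset Ch_F(G)$ for all finite groups $G$.
\end{enumerate}
\end{thm}

\begin{pf}
Corollary~\ref{bous} shows that (a) implies (b) and (c). Suppose that
$n=\hgt(F)<\hgt(E)$. By Theorem~\ref{which}, (b) fails for $X=S^{2\nu(n)}$. The
class $y$ of Proposition~\ref{sharp} is not in $Ch_F(G_N)$. But it is in
$Ch_{E(n+1)}(G_N)$ by Theorem~\ref{range}, and so in $Ch_E(G_N)$. Thus (c) fails
too.
\end{pf}

\section{Complex oriented spectra and $F$-isomorphisms}\label{thom}

In this section spectra need not be even. For a general spectrum of finite
height the cohomology of $BV$ is not detected on proper subgroups, and we
replace the character theory of the last section by a nilpotence argument.

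\begin{prop}\label{local}
If $E_{(p)}$ is $E(n)$-local for some finite $n$, there is an $N$ for which
$Ch_E(G_N)\subset H^*(G_N)$ is not an $F$-isomorphism.
\end{prop}

\begin{pf}
Let $V$ have rank $n+1$. We shall choose the $\chi_i$ so that $f^*=g^*$ on
$E^*(BG_N)$, and Lemma~\ref{class} will then apply. The reduced $E$-cohomology
of $BV$ is unchanged by localising $E$, so assume that $E$ is $p$-local.

Mathew, Naumann and Noel \cite[Thm.~A and \S1.2]{MNN} prove that if $E$ is
$E(n)$-local then the map $S^0\to S^\xi$ becomes null after smashing with Borel
equivariant $E$-theory, where $\xi$ is a large enough multiple of the reduced
regular representation of $V$. Take $\xi$ to be complex, and let $S\to BV$ be
its sphere bundle. Then $E^*(BV)\to E^*(S)$ is injective.

Write $\xi$ as a sum of $M$ non-trivial characters, corresponding to
homomorphisms $\psi_j\colon V\to\F$, with coordinates $\zeta_j$. Put $N=2M$ and
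$\chi_{2j-1}=\chi_{2j}=\psi_j$. The functions $\zeta_j^p$ are $V$-invariant, and
$S$ is covered by the open sets
$$U_{2j-1}=\{\zeta_j^p\notin(-\infty,0]\}\,,\qquad
U_{2j}=\{\zeta_j^p\notin[0,\infty)\}\,.$$
On $U_i$, a branch of the $p$th root trivialises the covering classified by
$\chi_i$. So the $i$th coordinate of $S\to BV\stackrel{f}{\to}BA=(B\Fq)^N$ is
null on $U_i$. By the usual Lusternik-Schnirelmann argument, the composite from
$S$ to the smash product $(B\Fq)^{\wedge N}$ is null. Hence $f^*(w)=0$ for every
$w\in\widetilde E^*(BA)$ which is pulled back from this smash product.

Let $z\in\widetilde E^*(BA)$ be the restriction of a class on $BG_N$, so that
$z$ is $W$-invariant. On $W$-invariant classes all the $\tau_i^*$ act as the
same operator $\tau$, and $\tau^{q-1}=1$. As $q-1$ is prime to $p$, the element
$1-\tau$ is a unit times an idempotent in
$\Z_{(p)}[\tau]/(\tau^{q-1}-1)$. So $1-\tau=(1-\tau)^N\theta$ for some $\theta$
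in this ring, and
$$f^*(z)-g^*(z)=f^*(w)\qquad\mbox{where}\qquad
w=(1-\tau_1^*)\cdots(1-\tau_N^*)\,\theta z\,.$$
Stably $BA$ splits as the wedge of the smash products of non-empty subsets of
its $N$ factors. The operator $1-\tau_i^*$ respects this splitting and kills the
summands which omit the $i$th factor. So $w$ is pulled back from
$(B\Fq)^{\wedge N}$, and $f^*(z)=g^*(z)$.
\end{pf}

\begin{thm}\label{iff}
For a complex oriented ring spectrum $E$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $H_*(E;\F)\neq0$;
\item[\rm(b)] $Ch_{MU}(X)\subset Ch_E(X)$ for every space $X$;
\item[\rm(c)] $Ch_E(G)\subset H^*(G)$ is an $F$-isomorphism for every finite
group $G$.
\end{enumerate}
\end{thm}

\begin{pf}
If (a) holds then the unit is non-zero in $H_0(E)$, so some map of spectra
$E\to H\F$ preserves units. Its composite with the orientation $MU\to E$ is the
Thom map, since $H^0(MU)=\F$. This gives (b). That (b) implies (c) is Yagita's
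theorem, in the form \cite[Thm.~3.8]{HS} for $MU$.

Suppose that $H_*(E)=0$. The spectrum $H\F$ is the homotopy colimit of the
spectra $P(m)=BP/I_m$, each of which has a unital multiplication. So the unit of
$P(n+1)\wedge E$ is null for some $n$, and $P(n+1)\wedge E$ is trivial. The
fibre of the $E(n)$-localisation $BP\to L_nBP$ is a suspension of
$BP/(p^\infty,\ldots,v_n^\infty)$ \cite[\S6]{Rav84}, which is built from
$P(n+1)$ by cofibre sequences and colimits. Thus
$BP\wedge E\simeq L_nBP\wedge E$, and this is $E(n)$-local by the smash product
theorem \cite[Thm.~7.5.6]{Rav92}. As $E$ is complex oriented, $E_{(p)}$ is a
retract of $BP\wedge E$. By Proposition~\ref{local}, (c) fails.
\end{pf}

\begin{rem}{\em
A Thom map forces (a), but is not necessary for it: periodic complex cobordism
satisfies (a) and has no ring map to $H\F$. Note also that (a) depends only on
the Bousfield class. So property (c) is a Bousfield invariant of all complex
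oriented ring spectra.
}\end{rem}

\section{Limits of Bousfield invariance}\label{counter}

The first two examples show that complex orientability cannot replace the
hypothesis on the spectra in Corollary~\ref{bous}.

\begin{example}{\em
The complex oriented ring spectra $ku$ and $K\times H\Z$ have even, torsion free
coefficients. They are Bousfield equivalent, since inverting and killing the
Bott element of $ku$ give $K$ and $H\Z$. Let $V=(\Z/p)^3$, let $x_1,x_2,x_3$ be
a basis of $H^1(V)$ and put $z=Q_0(x_1x_2x_3)\in H^4(V)$. This is the reduction
of an integral class, so it lies in $Ch_{K\times H\Z}(V)$. Since the Milnor
primitives are derivations, one checks directly that $Q_1z\neq0$.

The space $\oc{ku}{2r}$ is $BU$ or $BSU$ for $r\leq2$, and is $5$-connected for
$r\geq3$. So $Q_1$ kills all the generators of $Ch_{ku}(V)$ of degree at most
$4$, and $z\notin Ch_{ku}(V)$. The same argument applies to a finite skeleton of
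$BV$ of dimension $2p+3$.
}\end{example}

\begin{example}{\em
Invariance can fail even up to $F$-isomorphism. Let $p$ be odd, let $G$ be
non-abelian of order $p^3$ with centre $C$, and compare $E(1)$ with the
Bousfield equivalent ring spectrum $K(1)\times H\Q$. The rational factor
contributes nothing. Each irreducible representation of $G$ restricts to $C$
either trivially or as $p\chi$ for a non-trivial character $\chi$. By Atiyah's
theorem \cite{Atiyah}, the reduced mod $p$ $K$-theory of $BG$ therefore
restricts to zero on $BC$. As $K(1)$ is a summand of $K/p$, all elements of
positive degree in $Ch_{K(1)\times H\Q}(G)$ restrict to zero on $C$. But
$Ch_{E(1)}(G)=Ch_K(G)$ contains a Chern class which restricts to the
non-nilpotent element $c_1(\chi)^p$.
}\end{example}

The other two examples concern the space. We first show that `tame' cannot be
weakened to `of finite type' in Theorem~\ref{main}.

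\begin{example}\label{irr}{\em
Let $B=(\mathbb{H}P^\infty)^\wedge$, so that $H^*(B;\Z_p)=\Z_p[c]$, and choose
$\lambda\in\Z_p$ not in $\Q$. Let $X$ be the homotopy pullback of
$$B\stackrel{c}{\longrightarrow}K(\Z_p,4)
\stackrel{u+\lambda v}{\longleftarrow}K(\Z^2,4)\,,$$
where $u$ and $v$ are the fundamental classes. Then $X$ is $3$-connected,
$\pi_4(X)=\Z^2$ and the higher homotopy groups are finite. So $X$ has a model of
finite type, and $H^*(X;\Q)=\Q[u,v]$. The projection $\pi\colon X\to B$ has
$\pi^*(c)=u+\lambda v$, which is non-zero mod $p$. Pulling back the Hopf bundle
shows that $Ch_{K^\wedge}(X)\neq\F$.

The map $(\pi,v)\colon X\to B\times K(\Z,4)$ is a $p$-adic equivalence, and
$K(\Z,4)$ is acyclic for mod $p$ $K$-theory \cite{AH}. So $\pi$ induces an
isomorphism in $K^\wedge$-cohomology. Given $\xi\colon X\to BU_{(p)}$, its
completion is therefore $\pi^*(\eta)$ for some $\eta\colon B\to BU^\wedge$. The
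odd Chern classes of $\eta$ vanish, and $c_{2i}(\eta)=\alpha_ic^i$ with
$\alpha_i\in\Z_p$. The polynomial $\alpha_i(u+\lambda v)^i$ is the rational
Chern class $c_{2i}(\xi)$, so for $i\geq1$ both $\alpha_i$ and
$i\alpha_i\lambda$ are rational. Thus $\alpha_i=0$. All the mod $p$ Chern
classes of $\xi$ vanish, and so $Ch_{K_{(p)}}(X)=\F$.

Since $K_{(p)}$ is a finite wedge of even suspensions of $E(1)$, and
$\widehat{E(1)}=E(1)^\wedge$, we conclude that
$Ch_{E(1)}(X)\neq Ch_{\widehat{E(1)}}(X)$.
}\end{example}

For $p$-complete spectra, the finite type assumption is needed as well.

\begin{example}{\em
Let $F=K^\wedge$ and let $E$ be the $p$-completion of a countably infinite wedge
of copies of $K$. Both are Landweber exact of height $1$. The reduced
$F$-cohomology of $(S^2)^M$ in degree zero has a $\Z_p$-basis of classes pulled
back from the quotient spheres $S^{2|J|}$, for non-empty
$J\subset\{1,\ldots,M\}$. The total Chern class of such a basis element is
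$1\pm(|J|-1)!\,x_J$, where $x_J$ is the corresponding monomial in cohomology.
Only those $J$ with $|J|\leq p$ contribute mod $p$, so there are at most
$p^{(M+1)^p}$ different total Chern classes mod $p$.

For fixed $t$, the number of elements of $H^{2p+2}((S^2)^M)$ which are
polynomials in the Chern classes of $t$ such classes is thus at most a constant
times $p^{t(M+1)^p}$. This group has dimension $\binom{M}{p+1}$, so for a large
enough $M=M_t$ it contains an element $x_t$ not of this form. Let
$X=\bigvee_t(S^2)^{M_t}$. Then $x=(x_t)\in H^{2p+2}(X)$ is not in $Ch_F(X)$. On
the other hand, using a separate coordinate for the Hopf bundle on each
$2$-sphere gives a map from $X$ to a countable weak product of copies of $BU$
which is injective in homology. Hence $Ch_E(X)=H^*(X)$.
}\end{example}

\begin{rem}{\em
We have not determined, for a given finite group $G$, the least $n$ with
$Ch_{E(n)}(G)=Ch_{BP}(G)$. By Theorem~\ref{range} it is enough that
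$Ch_{BP}(G)$ be generated over the Chern subring by classes of degree less than
$2\nu(n)$. By Corollary~\ref{variety} and Quillen's theorem \cite{Quillen}, the
two subalgebras are $F$-isomorphic once $n$ reaches the $p$-rank of $G$. We do
not know whether they are then equal.
}\end{rem}

\end{document}
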